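# Short Proofs for Parallel Euclidean Minimum Spanning Trees and Hierarchical Spatial Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives short proofs of the main results of Wang, Yu, Gu, and Shun (SIGMOD 2021) on Euclidean minimum spanning trees (EMST) and HDBSCAN\*. One cut argument, without case analysis, proves their correctness theorem under a weaker notion of well-separation. The same argument yields their bounds of $O(n^2)$ work, $O(\log^2 n)$ depth, and $O(n\cdot\mathsf{minPts})$ space, without constructing a well-separated pair decomposition or citing a nearest neighbor algorithm. We also replace their recursive dendrogram algorithm by one ancestor search per vertex and one sort. This computes the ordered dendrogram and reachability plot deterministically in $O(n\log n)$ work and $O(\log n)$ depth.

## 1 Introduction

This paper revisits HDBSCAN\* [8], which clusters a point set at every density level. The clustering is obtained from a minimum spanning tree (MST) of the complete graph under the mutual reachability distance, and the EMST is the special case $\mathsf{minPts}=1$. The MST is then converted into a dendrogram or a reachability plot.

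Wang, Yu, Gu, and Shun [13] parallelize both steps. Their central theorem says that, under a new notion of well-separation, one closest pair from each well-separated pair of sets suffices to recover an MST. They prove it by induction over a spatial tree, following replacement edges through two scenarios, one of which splits into two cases. Their cost bounds rely on parallel algorithms for well-separated pair decompositions and all nearest neighbors. Their dendrogram algorithm recurses on heavy and light edges, and takes $O(n\log n)$ expected work and $O(\log^2 n\log\log n)$ depth with high probability.

Several of our ingredients come from earlier work on spanning trees. Reducing the EMST to closest pairs is due to Agarwal et al. [1] and, for well-separated pairs, to Callahan and Kosaraju [7]. Our cut argument adapts this type of reasoning, and the inequality it uses also occurs in one case of the proof in [13]. Keeping one neighbor per cone is due to Yao [14], and looking only at earlier points is due to Bose et al. [5]. De Berg et al. [4] use cones, with several neighbors in each, for approximate HDBSCAN\*.

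For dendrograms, Dhulipala et al. [10] and Sao et al. [12] have since given algorithms based on tree contraction. The former achieve $O(n\log h)$ work for dendrograms of height $h$, a refinement that we do not pursue. The latter assign edges to chains and sort each chain, as we do. Our chains come instead from the nearest heavier ancestor, which Buchsbaum et al. [6, Section 9] use in a sequential construction of Kruskal trees. That the heaviest edge splits Prim's order in two was shown by Zhu and Stuetzle [15].

Our contributions are as follows:

- A proof of the correctness theorem of [13, Section 3.2.2] from a single inequality, which both of their separation conditions imply (Theorem 3.2).
- A direct proof of their EMST and HDBSCAN\* bounds, for every value of $\mathsf{minPts}$ (Theorem 3.4).
- A non-recursive proof of their two dendrogram theorems, with deterministic $O(\log n)$ depth (Theorems 4.1 and 4.2).

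Section 2 fixes the definitions and the model. Section 3 treats the MST, and Section 4 treats the dendrogram. We do not address the experiments or the appendices of [13].

## 2 Preliminaries

### 2.1 Problem Definitions

**HDBSCAN\* and EMST.** The input is a set $\mathcal P=\{p_1,\dots,p_n\}$ of $n\ge2$ points in $\mathbb R^\delta$, with Euclidean distance $d$, and an integer $k=\mathsf{minPts}$ with $1\le k\le n$. Points may coincide and distances may tie. The *core distance* $\mathsf{cd}(p)$ is the $k$-th smallest of $d(p,p_1),\dots,d(p,p_n)$. The *mutual reachability graph* $G$ is the complete graph on $\mathcal P$ with weights
$$d_m(u,v)=\max\{\mathsf{cd}(u),\mathsf{cd}(v),d(u,v)\}.$$
For $k=1$ all core distances are zero, and an MST of $G$ is an EMST.

**Dendrogram.** Given a weighted tree $T$, start with each vertex in its own cluster and process the edges by increasing weight. Each edge merges two clusters. The *dendrogram* is the binary tree of these merges, and the height of a merge is the weight of its edge.

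**Reachability Plot.** Let $T$ be an MST of $G$, and let $v_1=s,v_2,\dots,v_n$ be the order in which Prim's algorithm visits $T$ from $s$. The *reachability plot* lists the points in this order, giving $v_i$ a bar of height $\min_{j<i}d_m(v_i,v_j)$. The first bar is infinite. A dendrogram is *ordered* for $s$ if its leaves, from left to right, are $v_1,\dots,v_n$.

### 2.2 Parallel Primitives

We use the work-depth model of [13]. It includes WriteMin, a concurrent write that keeps the smallest value, at constant work per write and constant depth. Space means shared memory, so the constant-size private state of an iteration of a parallel loop is not counted.

We use four standard deterministic primitives, each needing linear space:

- *Sorting* $m$ keys takes $O(m\log m)$ work and $O(\log m)$ depth [9].
- *Selecting* the $j$ smallest of $m$ keys takes $O(m)$ work and $O(\log m\log\log m)$ depth [11].
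- *Euler tours* root an $n$-vertex tree, compute its vertex depths, and list a binary tree in in-order, in $O(n\log n)$ work and $O(\log n)$ depth [11].
- An *MST* of a connected graph with $n$ vertices and $O(n)$ edges takes $O(n\log n)$ work and $O(\log n)$ depth [2].

### 2.3 Relevant Techniques

**Pair Decompositions.** Fix a rooted tree whose leaves are the points, such as a $k$d-tree, and identify each node with the set of points below it. A *pair decomposition* is a family of pairs $\{A,B\}$ of disjoint nodes such that any two distinct points lie on opposite sides of some pair.

The algorithm of [13] starts from all pairs of siblings. Whenever a pair is not well-separated, it replaces one of the two nodes by each of its children. This preserves the covering property, so the output is a pair decomposition.

**Closest Pairs.** A *closest pair* of $\{A,B\}$ is a pair $(a,b)\in A\times B$ minimizing $d_m(a,b)$. We write $\mathsf{BCCP}^*(A,B)$ for this minimum.

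**Well-Separation.** Let $A_{\rm diam}$ be the diameter of the bounding sphere of $A$, and let $d(A,B)$ be the distance between the bounding spheres of $A$ and $B$. Let $\mathsf{cd}_{\min}(A)$ and $\mathsf{cd}_{\max}(A)$ be the extreme core distances in $A$, and put
$$\ell(A,B)=\max\{d(A,B),\mathsf{cd}_{\min}(A),\mathsf{cd}_{\min}(B)\}.$$
In [13], a pair is *well-separated* if at least one of the following holds:
$$d(A,B)\ge\max\{A_{\rm diam},B_{\rm diam}\},\tag{1}$$
$$\ell(A,B)\ge\max\{A_{\rm diam},B_{\rm diam},\mathsf{cd}_{\max}(A),\mathsf{cd}_{\max}(B)\}.\tag{2}$$

## 3 Parallel EMST and HDBSCAN\*

In this section, we give a condition under which a subgraph of $G$ contains an MST. We apply it first to prove correctness, and then to prove the cost bounds.

### 3.1 A Cut Lemma

The idea is to slide both endpoints of an edge of $G$ until it becomes an edge of the subgraph. A rank on the edges handles ties.

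**Lemma 3.1.** *Let $H$ be a subgraph of $G$ on $\mathcal P$, and give each edge of $G$ an integer rank $r$. Suppose that for each edge $(u,v)$ of $G$ there is an edge $(a,b)$ of $H$ such that*

1. *$d_m(a,b)$, $d(u,a)$, and $d(v,b)$ are all at most $d_m(u,v)$;*
2. *$a=u$ or $r(u,a)<r(u,v)$, and likewise $b=v$ or $r(v,b)<r(u,v)$.*

*Then $H$ is connected, and every MST of $H$ is an MST of $G$.*

*Proof.* Fix a cut of $\mathcal P$. Among the lightest edges of $G$ crossing it, choose $(u,v)$ of smallest rank. Let $\lambda=d_m(u,v)$, and take $(a,b)$ as in the hypothesis.

Since $d_m(a,b)\le\lambda$, all four of $u,v,a,b$ have core distance at most $\lambda$. Condition 1 therefore gives $d_m(u,a)\le\lambda$. If the cut separated $u$ from $a$, then $(u,a)$ would be a lightest crossing edge of smaller rank. So $a$ is on the side of $u$, and by symmetry $b$ is on the side of $v$. Hence $(a,b)$ is also a lightest crossing edge.

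Thus $H$ contains a lightest edge of every cut, and Prim's algorithm on $G$ can be run using only edges of $H$. So $H$ contains an MST of $G$, and every MST of $H$ has the same weight as that tree. ∎

### 3.2 Correctness of Well-Separation

Let $\operatorname{diam}(A)$ be the largest distance between two points of $A$. All that we need from well-separation is
$$\max\{\operatorname{diam}(A),\operatorname{diam}(B)\}\le\mathsf{BCCP}^*(A,B).\tag{3}$$
Each of (1) and (2) implies (3), because $d(A,B)\le\ell(A,B)\le\mathsf{BCCP}^*(A,B)$ and $\operatorname{diam}(A)\le A_{\rm diam}$. The following theorem therefore contains the correctness theorem of [13].

**Theorem 3.2.** *Suppose that every pair of a pair decomposition satisfies (3). Let $H$ consist of one closest pair from each. Then $H$ is connected, and every MST of $H$ is an MST of the mutual reachability graph.*

*Proof.* Let $r(u,v)$ be the size of the smallest node containing $u$ and $v$. Given $u\ne v$, take a pair $\{A,B\}$ with $u\in A$ and $v\in B$, and let $(a,b)\in A\times B$ be its edge in $H$. Then
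$$d(u,a)\le\operatorname{diam}(A)\le d_m(a,b)\le d_m(u,v).$$
Any node containing $u$ and $v$ meets $A$ and is not inside $A$, so it strictly contains $A$. Hence $a=u$ or $r(u,a)\le|A|<r(u,v)$. The same reasoning applies to $v$ and $b$, and Lemma 3.1 completes the proof. ∎

**A Weaker Test.** The theorem shows that (1) and (2) can be replaced by the single test
$$\ell(A,B)\ge\max\{A_{\rm diam},B_{\rm diam}\}.$$
The recursion then stops no later than before, and so it records no more pairs. It can stop strictly earlier. For the points $0,2,3,5$ on a line with $k=4$, the pair $\{0,2\},\{3,5\}$ passes this test but fails both (1) and (2).

### 3.3 Work, Depth, and Space

The cost theorems of [13] assert that an MST can be computed within certain bounds when the dimension $\delta$ is constant. Lemma 3.1 gives such an algorithm directly.

**Core Distances.** Selection from a stored distance matrix would need quadratic space. We avoid storing it with the familiar device of discarding blocks by their minima.

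**Lemma 3.3.** *All core distances can be computed in $O(n^2)$ work, $O(\log^2 n)$ depth, and $O(nk)$ space.*

*Proof.* We treat all points $p$ in parallel. Let $t=\lceil\log_2(n/k)\rceil$. Consider the distinct keys $(d(p,p_j),j)$, padded with keys $(\infty,j)$ to a total of $k2^t<2n$. Keys are recomputed when needed and are never stored as an array.

Divide the indices into $k$ intervals of length $2^t$. In each of $t$ rounds, bisect every interval, find the minimum of each half by WriteMin, and keep the $k$ halves with the smallest minima. A discarded key exceeds $k$ other keys. So the $k$ smallest keys are the ones that remain at the end, and their maximum gives $\mathsf{cd}(p)$.

This uses $O(k)$ space. The number of keys scanned halves in each round, so scanning takes $O(n)$ work. If $k\le n/\log^2 n$, choose the halves by sorting, for a total of $O(tk\log n)=O(n)$ work and $O(t\log n)$ depth. Otherwise $t=O(\log\log n)$, and we choose them by selection, for a total of $O(tk)=O(n)$ work and $O(\log n(\log\log n)^2)$ depth. ∎

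**Cones.** Label each nonzero $x\in\mathbb R^\delta$ by the integer vector $\lfloor\delta x/\|x\|\rfloor$, rounding each coordinate, and give the zero vector the label $0$. There are at most $(2\delta+1)^\delta=O(1)$ labels. Any $x$ and $y$ with the same label satisfy
$$\|x-y\|\le\max\{\|x\|,\|y\|\}.\tag{4}$$
This is trivial if either vector is zero. Otherwise their unit vectors are within distance $1/\sqrt\delta\le1$, so their angle is at most $60^\circ$. Then $\|x-y\|^2\le\|x\|^2+\|y\|^2-\|x\|\|y\|$, which gives (4).

**The Sparse Graph.** For each $i$, group the points $p_j$ with $j<i$ by the label of $p_j-p_i$. Join $p_i$ to one point in each nonempty group, chosen to minimize $d_m(p_i,p_j)$. Call the resulting graph $H$. It has $O(n)$ edges.

**Theorem 3.4.** *In constant dimension, an MST of the mutual reachability graph can be computed in $O(n^2)$ work, $O(\log^2 n)$ depth, and $O(n\cdot\mathsf{minPts})$ space. An EMST can be computed in $O(n^2)$ work, $O(\log n)$ depth, and $O(n)$ space.*

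*Proof.* Let $r(p_i,p_j)=\max\{i,j\}$. Given $u=p_i$ and $v=p_j$ with $j<i$, put $a=u$, and let $b$ be the point that $u$ chose from the group containing $v$. Then $d_m(a,b)\le d_m(u,v)$, and (4) gives
$$d(v,b)\le\max\{d(u,v),d(u,b)\}\le d_m(u,v).$$
Both $v$ and $b$ precede $u$, so $b=v$ or $r(v,b)<i=r(u,v)$. By Lemma 3.1, it suffices to find an MST of $H$.

Given the core distances, we build $H$ with one WriteMin for each pair $j<i$, into a cell indexed by $i$ and the label. This takes $O(n^2)$ work, $O(1)$ depth, and $O(n)$ space. The MST of $H$ adds $O(n\log n)$ work and $O(\log n)$ depth. Lemma 3.3 supplies the core distances, and is not needed for the EMST. ∎

This algorithm always performs quadratic work. It proves the bounds, but is not intended to compete with the implementations in [13].

## 4 Dendrogram and Reachability Plot

In this section, the input is any weighted tree $T$ on $n$ vertices, together with a starting vertex $s$. We break ties between weights by a fixed order on the edges, used both for merging and in Prim's algorithm. We can thus treat the weights as distinct.

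### 4.1 Ordered Dendrogram

Root $T$ at $s$. For $v\ne s$, let $\pi(v)$ be its parent and $w(v)$ the weight of the edge $(\pi(v),v)$. Put $\pi(s)=s$ and $w(s)=\infty$.

Write $[v]$ for the dendrogram node created by the edge $(\pi(v),v)$. Following [13], its left child is the cluster containing $\pi(v)$, and its right child is the cluster containing $v$. We call the resulting dendrogram $D(T,s)$.

### 4.2 A Direct Algorithm

The algorithm writes down the children of all nodes at once.

1. For each $v\ne s$, find the nearest proper ancestor $f(v)$ with $w(f(v))>w(v)$.
2. Sort these vertices by $(f(v),w(v))$. For each vertex $u$, this gives a list $L(u)=(u,[c_1],\dots,[c_m])$, where $c_1,\dots,c_m$ are the vertices with $f(c_i)=u$, in increasing order of weight.
3. The left child of $[v]$ is its predecessor in $L(f(v))$, and its right child is the last entry of $L(v)$. The root is the last entry of $L(s)$.

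For example, let the edges $(s,a)$, $(a,b)$, $(b,c)$, $(b,e)$ have weights $3,1,4,2$. Then $L(s)=(s,[a],[c])$ and $L(a)=(a,[b],[e])$, and the other lists have one entry each. The output is $((s,((a,b),e)),c)$.

We first prove that the output is $D(T,s)$, and then that $D(T,s)$ is ordered.

**Theorem 4.1.** *The algorithm computes the dendrogram $D(T,s)$ deterministically in $O(n\log n)$ work and $O(\log n)$ depth.*

*Proof.* Consider the sequential merging process. Every cluster is a connected subtree of $T$, and so has a unique highest vertex, which we call its *top*.

Just before the edge $(\pi(v),v)$ is processed, the edges present are exactly those lighter than $w(v)$. So the cluster containing $v$ has top $v$. Climbing from $\pi(v)$ along present edges stops at $f(v)$, so the cluster containing $\pi(v)$ has top $f(v)$. The merged cluster also has top $f(v)$.

It follows that the successive clusters with top $u$ are exactly the entries of $L(u)$. The left child of $[v]$ is therefore its predecessor in $L(f(v))$. Every $c$ with $f(c)=v$ has $w(c)<w(v)$, so the cluster with top $v$ has reached the last entry of $L(v)$ when $[v]$ is created. That entry is the right child. The final cluster has top $s$, which identifies the root.

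We now bound the cost. Rooting takes one Euler tour, and Steps 2 and 3 take one sort and constant work per vertex. For Step 1, we use the standard jump pointers (see, e.g., [3]). Let $h=\lceil\log_2 n\rceil$, $\pi_0=\pi$, and $M_0=w$. In $h$ parallel rounds, compute
$$\pi_{j+1}(x)=\pi_j(\pi_j(x)),\qquad M_{j+1}(x)=\max\{M_j(x),M_j(\pi_j(x))\}.$$
Then $M_j(x)$ is the largest weight among the $2^j$ vertices $x,\pi(x),\pi(\pi(x)),\dots$.

In parallel for each $v\ne s$, start at $x=\pi(v)$. For $j=h,\dots,0$, replace $x$ by $\pi_j(x)$ if $M_j(x)<w(v)$. The test succeeds exactly when $x$ is at least $2^j$ steps below $f(v)$. The search thus removes the binary digits of this distance one at a time, and ends at $f(v)$. The tables and searches together take $O(n\log n)$ work and $O(\log n)$ depth. ∎

**Theorem 4.2.** *The dendrogram $D(T,s)$ is ordered for $s$. If $T$ is an MST of $G$, then the reachability plot can be computed within the bounds of Theorem 4.1.*

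*Proof.* We use induction on $n$, and a single vertex is trivial. Delete the heaviest edge $(\pi(v),v)$, leaving trees $T_1\ni s$ and $T_2\ni v$. The root of $D(T,s)$ is $[v]$, with left subtree $D(T_1,s)$ and right subtree $D(T_2,v)$. Prim's algorithm finishes $T_1$ before using the heaviest edge, and then runs on $T_2$ from $v$. By induction, the leaves are in Prim's order $v_1,\dots,v_n$. One Euler tour lists them.

It remains to show that, for $i>1$, the bar of $v_i$ has height $w(v_i)$. The height is at most $w(v_i)$, because $\pi(v_i)$ is visited before $v_i$. Conversely, for $j<i$, the tree path from $v_j$ to $v_i$ contains an edge leaving $\{v_1,\dots,v_{i-1}\}$. This edge has weight at least $w(v_i)$ by Prim's rule, and at most $d_m(v_j,v_i)$ because $T$ is an MST. ∎

**Space.** The dendrogram theorems of [13] state no space bound. Our tables use $O(n\log n)$ space, which can be reduced to $O(n)$ as follows. Mark $s$ and all vertices whose depth lies in the least populated residue class modulo $h$. Each marked vertex climbs at most $h$ steps to its next marked ancestor, recording the heaviest edge on the way. Build the tables only for this tree of $O(n/\log n)$ marked vertices. A search climbs to the first marked vertex, stopping early if it meets $f(v)$. It then uses the tables, and finishes with at most $h$ single steps. The work and depth are unchanged.

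## 5 Conclusion

We derived both the correctness theorem and the MST bounds of Wang, Yu, Gu, and Shun from one cut lemma, using a different rank for each. The lemma shows that maximum core distances are not needed in the definition of well-separation. We also showed that the ordered dendrogram can be read off from nearest heavier ancestors, which removes the recursion and randomization from their construction and lowers its depth to $O(\log n)$.
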